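\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the F\"uhr--Pesenson inequalities]
{A short proof of the F\"uhr--Pesenson inequalities on weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
F\"uhr and Pesenson bounded the weighted $\ell^p$-norm of a function on a
graph by its norm on a sampling set and the norm of its gradient, with
explicit constants attached to a partition of the vertices into layers. We
give a short proof of this Poincar\'e inequality. Suitably normalized, the
norms of the function on the layers form a function on a weighted path, whose
increments are controlled by the triangle inequality.

The same lines prove the companion upper sampling estimate and identify the
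best constants. On the integers, these constants reach the Nyquist rate.
\end{abstract}

\maketitle

\section{Introduction and main results}

Consider a graph $G$ with a finite or infinite vertex set $V(G)$, a symmetric
edge weight $w:V(G)\times V(G)\to[0,\infty)$ vanishing on the diagonal, and a
vertex weight $\nu:V(G)\to(0,\infty)$. For $1\le p<\infty$ and
$f:V(G)\to\mathbb C$ put
\[
 \|f\|_{p,\nu}=\Big(\sum_{v}|f(v)|^p\nu(v)\Big)^{1/p},\qquad
 \|\nabla_w f\|_p=\Big(\sum_{u,v}|f(u)-f(v)|^pw(u,v)\Big)^{1/p},
\]
and write $f\in\ell^p_\nu(G)$ if the first quantity is finite. For
$A\subset V(G)$ let $w_A(v)=\sum_{u\in A}w(u,v)$.

The main theorem of F\"uhr and Pesenson \cite{FP} estimates $\|f\|_{p,\nu}$ by
$\|\nabla_wf\|_p$ and the norm of $f$ on a subset of the vertices. Our purpose
is to simplify its proof. Section 2 contains the whole argument, which uses
only the triangle inequality and H\"older's inequality. The other two sections
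record by-products: the optimal constants in Section 3, and their values for
the integers in Section 4.

Let $\mathcal S=(S_m)_{m=0,\ldots,n}$, $n\ge1$, be disjoint subsets of $V(G)$,
called \emph{layers}, and let $f_m=f|_{S_m}$. The geometry of $\mathcal S$
enters through positive real numbers $D_m,K_m$, $0\le m<n$, satisfying
\begin{equation}\label{hyp}
 w_{S_{m+1}}(v)\le D_m\nu(v)\quad(v\in S_m),\qquad
 w_{S_m}(u)\ge K_m\nu(u)\quad(u\in S_{m+1}).
\end{equation}
In \cite{FP} one takes the least such $D_m$ and the greatest such $K_m$; for
degenerate values see Remark \ref{degenerate}. With empty products equal to
one and empty sums equal to zero, define
\[
 a_p=\Big(\sum_{m=0}^n\prod_{j=0}^{m-1}\frac{D_j}{K_j}\Big)^{1/p},\qquad
 \delta_1=\max_{1\le k\le n}\frac1{K_{k-1}}\sum_{m=k}^n
 \prod_{i=k}^{m-1}\frac{D_i}{K_i},
\]
and, for $p>1$ and $1/p+1/q=1$,
\[
 \delta_p=\bigg(\sum_{m=1}^n\bigg(\sum_{k=1}^m
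 \Big(\frac1{K_{k-1}}\prod_{i=k}^{m-1}\frac{D_i}{K_i}\Big)^{q/p}
 \bigg)^{p/q}\bigg)^{1/p}.
\]

\begin{theorem}[F\"uhr--Pesenson]\label{main}
If $\mathcal S$ is a partition of $V(G)$ satisfying \eqref{hyp}, then for all
$1\le p<\infty$ and $f\in\ell^p_\nu(G)$,
\[
 \|f\|_{p,\nu}\le a_p\|f_0\|_{p,\nu}+2^{-1/p}\delta_p\|\nabla_wf\|_p .
\]
\end{theorem}

This is \cite[Theorem 1.1]{FP} with an additional factor $2^{-1/p}$, which
merely reflects that $\|\nabla_wf\|_p^p$ counts each edge twice. Reversing the
hypotheses reverses the comparison of the two norms.

\begin{theorem}[F\"uhr--Pesenson]\label{upper}
Let $\mathcal S$ be a sequence of disjoint sets, not necessarily covering
$V(G)$, for which \eqref{hyp} holds with both inequalities reversed. Then for
all $1\le p<\infty$ and $f\in\ell^p_\nu(G)$,
\[
 a_p\|f_0\|_{p,\nu}\le\|f\|_{p,\nu}+2^{-1/p}\delta_p\|\nabla_wf\|_p .
\]
\end{theorem}

This gives \cite[Theorem 1.3]{FP}, where $D_m$ and $K_m$ are called
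$\widehat K_m$ and $\widehat D_m$, respectively. (For $p=1$ the constant stated
there is larger than $\delta_1$.) Plancherel--Polya inequalities follow by
substitution.

\begin{corollary}\label{sampling}
Suppose that $f\in\ell^p_\nu(G)$ satisfies
$\|\nabla_wf\|_p\le\epsilon\|f\|_{p,\nu}$, and put
$\theta=2^{-1/p}\epsilon\delta_p$. Then
$a_p\|f_0\|_{p,\nu}\ge(1-\theta)\|f\|_{p,\nu}$ under the hypotheses of Theorem
\ref{main}, and $a_p\|f_0\|_{p,\nu}\le(1+\theta)\|f\|_{p,\nu}$ under those of
Theorem \ref{upper}.
\end{corollary}

Layered estimates of this kind go back to Pesenson and Pesenson \cite{PP}, who
obtained weaker constants for $p=2$ on unweighted graphs. The only earlier
proof of Theorem \ref{main} known to us is that of \cite{FP}. It expands
$\|f_m\|_{p,\nu}^p$ against the transition kernel $w(u,v)/w_{S_{m-1}}(u)$ and
bounds the two resulting double sums. It then solves a recursion with variable
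coefficients by induction, and rearranges a triple sum between two uses of
H\"older's inequality. The scheme is run a second time for Theorem
\ref{upper}.

We retain from \cite{FP} the idea of comparing adjacent layers: our inequality
\eqref{step} is a rescaled form of their (2.1). We derive and use it
differently. The comparison is made with the weight $w$ itself, so the
transition kernel and its estimates disappear. It is read as a bound on the
increments of a function on a path, so there is no recursion to solve, and one
use of H\"older's inequality finishes the proof. Finally, the two layers now
enter symmetrically, so Theorem \ref{upper} needs no new estimate.

The function on the path is a discrete analogue of the spherical $L^p$-mean, a
standard device for reducing Euclidean Hardy inequalities to radial functions;
see \cite[Lemma 2]{SS} and \cite[Section 4]{RRS}. Spectral comparison of a
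graph with a spherically symmetric model, under conditions like \eqref{hyp}, is
found in the work of Keller, Lenz and Wojciechowski \cite{KLW}, who use heat
kernels; see also \cite[Theorem 10.4]{BG}. Lenz and Stollmann \cite{LS} have
recently given a short proof of $L^2$ sampling estimates from a different
hypothesis, a covering by sets with local Poincar\'e inequalities, and with
different constants.

\section{Proofs of the main results}

Give the path $0,1,\ldots,n$ the weight $M_m$ at the vertex $m$ and the weight
$W_k$ on the edge $\{k-1,k\}$, where
\[
 M_m=\prod_{j=0}^{m-1}\frac{D_j}{K_j},\qquad
 W_k=K_{k-1}M_k=D_{k-1}M_{k-1}.
\]
Since $K_{k-1}^{-1}\prod_{i=k}^{m-1}(D_i/K_i)=M_m/W_k$, the constants become
$a_p=\|1\|_{p,M}$ and
\begin{equation}\label{const}
 \delta_1=\max_{1\le k\le n}\frac1{W_k}\sum_{m=k}^nM_m,\qquad
 \delta_p^p=\sum_{m=1}^nM_m\Big(\sum_{k=1}^mW_k^{-q/p}\Big)^{p/q}\quad(p>1).
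\end{equation}

\subsection{Proof of Theorem \ref{main}}
We may assume $\|\nabla_wf\|_p<\infty$. Put
\[
 F(m)=M_m^{-1/p}\|f_m\|_{p,\nu},
\]
so that $F(0)=\|f_0\|_{p,\nu}$ and $\|F\|_{p,M}=\|f\|_{p,\nu}$. For
$1\le k\le n$, consider the $\ell^p$-space of pairs
$(u,v)\in S_k\times S_{k-1}$ with weight $w$, and let $g_k$ be the norm of
$f(u)-f(v)$ in this space. Summing over these pairs, \eqref{hyp} gives
\begin{equation}\label{ends}
 \sum|f(u)|^pw(u,v)\ge W_kF(k)^p,\qquad
 \sum|f(v)|^pw(u,v)\le W_kF(k-1)^p .
\end{equation}
Hence, by the triangle inequality in this space,
\begin{equation}\label{step}
 F(k)-F(k-1)\le W_k^{-1/p}g_k .
\end{equation}
Summing, $F\le F(0)+Tg$, where $(Tg)(m)=\sum_{k=1}^mW_k^{-1/p}g_k$. Taking
norms on the path,
\[
 \|f\|_{p,\nu}\le a_p\|f_0\|_{p,\nu}+\|Tg\|_{p,M}.
\]
For $p>1$, H\"older's inequality gives
$(Tg)(m)\le(\sum_{k=1}^mW_k^{-q/p})^{1/q}\|g\|_p$. For $p=1$ we have
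$\|Tg\|_{1,M}=\sum_kg_kW_k^{-1}\sum_{m\ge k}M_m$. In both cases \eqref{const}
yields
\begin{equation}\label{last}
 \|Tg\|_{p,M}\le\delta_p\|g\|_p\le2^{-1/p}\delta_p\|\nabla_wf\|_p ,
\end{equation}
the last step because the $2n$ sets $S_k\times S_{k-1}$ and
$S_{k-1}\times S_k$ are disjoint. \qed

\subsection{Proof of Theorem \ref{upper}}
Define $F$ and $g$ as before; now $\|F\|_{p,M}\le\|f\|_{p,\nu}$. Both
inequalities in \eqref{ends} are reversed, so $F(k)$ and $F(k-1)$ change places
in \eqref{step}. Thus $F(0)\le F+Tg$. Take norms and apply \eqref{last}. \qed

\begin{remark}\label{degenerate}
The definitions in \cite{FP} formally allow the values $0$ and $\infty$ in
Theorem \ref{main}. The cases $K_m=\infty$ and $D_m=0$ follow by passing to the
limit, as $a_p$ and $\delta_p$ are continuous in $1/K_m$ and $D_m$. If
$D_m=\infty$ for some $m\ge1$, both constants are infinite. If $D_0=\infty$,
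then $a_p=\infty$, and the statement has content only for $f_0=0$. In that case
run the proof with $D_0$ replaced by $1$: the second inequality of \eqref{ends}
for $k=1$ reads $0\le0$, and $\delta_p$ does not involve $D_0$.
\end{remark}

\section{Optimal constants and spectral properties}

Let $H_p$ be the norm of $T$ as a map from $\ell^p(\{1,\ldots,n\})$ to
$\ell^p_M$. Writing $\Phi=Tg$ shows that $H_p$ is the best constant in the
discrete Hardy inequality
\begin{equation}\label{hardy}
 \|\Phi\|_{p,M}\le H_p\Big(\sum_{k=1}^nW_k|\Phi(k)-\Phi(k-1)|^p\Big)^{1/p},
 \qquad\Phi(0)=0 .
\end{equation}

\begin{theorem}\label{sharp}
Theorems \ref{main} and \ref{upper} and Corollary \ref{sampling} hold with
$H_p\le\delta_p$ in place of $\delta_p$. Conversely, for any positive numbers
$D_m,K_m$ there is a partitioned graph with equality in \eqref{hyp} on which
the validity of
\[
 \|f\|_{p,\nu}\le A\|f_0\|_{p,\nu}+B\|\nabla_wf\|_p
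\]
for all $f$ forces $A\ge a_p$ and $B\ge2^{-1/p}H_p$.
\end{theorem}

\begin{proof}
The constant $\delta_p$ was used only in \eqref{last}, as an upper bound for
the norm of $T$. For the converse take the path itself, with $S_m=\{m\}$,
$\nu(m)=M_m$ and $w(k-1,k)=W_k$. The function $f=1$ gives $A\ge a_p$. The
functions $f=Tg$ have $f_0=0$ and $\|\nabla_wf\|_p=2^{1/p}\|g\|_p$, which gives
$B\ge2^{-1/p}H_p$.
\end{proof}

Testing $T$ on the standard basis vectors shows that $H_1=\delta_1$. For $p=2$,
formula \eqref{const} identifies $\delta_2$ as the Hilbert--Schmidt norm of
$T$, while by \eqref{hardy} the number $H_2^{-2}$ is the lowest eigenvalue of
the Laplacian of the path with a Dirichlet condition at $0$.

\section{Sampling on the integers}

Let $V(G)=\mathbb Z$ and $\nu\equiv1$, with edges of weight one between
consecutive integers. Fix $N\ge2$, put $n=\lfloor N/2\rfloor$, and let $S_m$
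consist of the integers at distance $m$ from $N\mathbb Z$. Each period contains
$\mu_m$ points of $S_m$, where $\mu_m=1$ for $m\in\{0,N/2\}$ and $\mu_m=2$
otherwise. Both relations in \eqref{hyp} are equalities for $D_m=2/\mu_m$ and
$K_m=2/\mu_{m+1}$. Thus Theorems \ref{main} and \ref{upper} both apply, with
$M_m=\mu_m$, $W_k=2$ and $a_2=\sqrt N$.

To compute $H_2$, unfold $\Phi$ to $\phi(j)=\Phi(\min(j,N-j))$ for
$0\le j\le N$. Then \eqref{hardy} becomes
\[
 \sum_{j=1}^{N-1}|\phi(j)|^2\le H_2^2\sum_{j=1}^N|\phi(j)-\phi(j-1)|^2,
 \qquad\phi(0)=\phi(N)=0,
\]
for functions $\phi$ symmetric about $N/2$. With these boundary conditions the
negative second difference has eigenvectors $\sin(\pi rj/N)$ and eigenvalues
$4\sin^2(\pi r/(2N))$, $1\le r<N$. The first eigenvector is symmetric, so
$H_2^{-1}=2\sin(\pi/(2N))$.

\begin{corollary}
Let $0<\omega\le\pi$ and $\theta=\sin(\omega/2)/\sin(\pi/(2N))$. If the Fourier
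transform of $f\in\ell^2(\mathbb Z)$, viewed on $[-\pi,\pi]$, vanishes outside
$[-\omega,\omega]$, then
\[
 (1-\theta)\|f\|_2\le\sqrt N\,\big\|f|_{N\mathbb Z}\big\|_2
 \le(1+\theta)\|f\|_2 .
\]
\end{corollary}

\begin{proof}
By Plancherel's theorem,
$2^{-1/2}\|\nabla_wf\|_2=\|f(\cdot+1)-f\|_2\le2\sin(\omega/2)\|f\|_2$. Apply
Corollary \ref{sampling} with $H_2$ in place of $\delta_2$.
\end{proof}

The lower bound is nontrivial exactly when $N\omega<\pi$, the Nyquist
condition, whereas the estimate in \cite[Section 5]{FP} asymptotically requires
$N\omega<2$. Shannon's theorem of course gives an exact norm identity here, and
uniqueness results on $\mathbb Z$ based on the eigenvalues of a path go back to
\cite{Pe}. The example shows that the method of layers itself requires no
oversampling factor.

\end{document}
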